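\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}

\title{Bounds for the Number of Isospectral Flat Tori and Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest number of mutually isospectral, non-isometric flat tori of dimension $n$ is $\exp(\Theta(n^2\log n))$, and we give an explicit upper bound in every dimension. We also obtain the same order of growth for compact flat manifolds.
\end{abstract}

\maketitle

\section{Introduction}
The theta series of a lattice records how many vectors the lattice has of each length. The same information appears in number theory as the representation numbers of a positive definite quadratic form, and in geometry as the Laplace spectrum of a flat torus. Lattices, forms or tori for which this information agrees are called isospectral.

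A basic question is how far the spectrum is from determining the torus. Milnor \cite{Mil} observed that the two even unimodular lattices of rank 16 give isospectral tori that are not isometric. Schiemann found such a pair in dimension 4 \cite{Sch1} and proved that there is none in dimension 3 \cite{Sch2}. By a theorem of Kneser (see \cite{Wol}), only finitely many flat tori are isospectral to a given one, and Pesce \cite{Pes} bounded their number in terms of the geometry of that torus. Suwa-Bier \cite{SB} showed that there is a bound depending only on the dimension. We may therefore define $\flat_n$ to be the largest number of mutually isospectral, pairwise non-isometric flat tori of dimension $n$.

Nilsson, Rowlett, and Rydell \cite{NRR} call the $\flat_n$ the \emph{choir numbers}, and they raise the problem of how fast these numbers grow. Taking products of known examples shows that the growth is at least exponential (see \cite{MRR}, where it is also proved that $\flat_6\geq 3$). It is folklore that the mass formula forces large isospectral sets of even unimodular lattices in rank 32 and beyond. Upper bounds are more difficult, since they must hold for all real lattices, however degenerate. We know of no earlier bound of the form $\log \flat_n=o(n^3)$.

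Our main result determines the order of magnitude of $\log\flat_n$. Throughout the paper we write
\begin{align*}
m=\frac{n(n+1)}{2}
\end{align*}
for the number of coefficients of a quadratic form in $n$ variables, and we set
\begin{align*}
c(n)=\prod_{j=2}^n (j+1)j^{j/2},\qquad B(n)=m!\,c(n)\left(m^n\, n!\right)^{\frac{n+1}{2}}.
\end{align*}

\begin{theorem}\label{Main Theorem}
For every $n\geq 1$ we have $\flat_n\leq B(n)$. As $n\rightarrow\infty$,
\begin{align*}
\left(\frac14-o(1)\right)n^2\log n\leq \log\flat_n\leq\left(\frac94+o(1)\right)n^2\log n.
\end{align*}
\end{theorem}
\noindent Since $\log B(n)\sim\frac{11}{4}n^2\log n$, the explicit bound already has the correct order, and its proof is elementary. The constant $\frac94$ uses a covering radius estimate of Regev and Stephens-Davidowitz \cite{RS}. We do not determine whether $\log\flat_n/(n^2\log n)$ has a limit.

The upper bound is proved as follows. Given a quadratic form $Q$, we run through $\Z^n$ in order of increasing $Q(x)$, and we keep a vector $x$ whenever the matrix $xx^T$ is linearly independent of those already kept. This produces a sequence $x_1,\dots,x_m$. Two isospectral forms with the same sequence are equal, so it is enough to count the possible sequences up to a change of basis. Recovering a form by repeatedly removing known values from its spectrum is an old idea; it underlies Schiemann's algorithm \cite{Sch2}, for example. The difficulty is in the counting. There are exponentially many candidates for each $x_i$, so choosing the vectors one at a time leads to a bound no better than $e^{cn^3}$.

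Instead, we show that the single integral matrix
\begin{align*}
S=\sum_{i=1}^m x_ix_i^T
\end{align*}
determines all of the vectors, up to order and signs, once ties are broken suitably. We then prove that $\det S\leq n^{O(n)}$, uniformly in $Q$. There are only $n^{O(n^2)}$ classes of positive definite integral matrices with such a determinant, and the bound follows. The first of these steps rests on the optimality of the greedy algorithm for matroids \cite{Gal}, and the passage from a basis to its sum is familiar in convex matroid optimization \cite{Onn}. The closest result we know for quadratic forms is van Woerden's bound $\exp(O(n^2\log n))$ for the number of perfect forms \cite{vW}. His argument uses the fact that the cones spanned by the matrices $xx^T$ of minimal vectors do not overlap. We need no such property for the cones spanned by our sequences.

The same question can be asked for all compact flat manifolds. Sunada \cite{Sun} proved that only finitely many of these share a given spectrum. Our next theorem makes this uniform, again with the correct order in the exponent.

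\begin{theorem}\label{Flat Theorem}
Let $F_n$ be the largest number of mutually isospectral, pairwise non-isometric compact connected flat manifolds of dimension $n$. Then
\begin{align*}
\flat_n\leq F_n\leq \flat_n\cdot\left((2n)!\right)^{5n/2}.
\end{align*}
In particular, $\log F_n\asymp n^2\log n$ as $n\rightarrow\infty$.
\end{theorem}

The lower bound in Theorem \ref{Main Theorem} comes from a quantitative form of the folklore argument mentioned above. It shows that isospectral sets of size $\exp(cn^2\log n)$ are typical among even unimodular lattices.

\begin{theorem}\label{Unimodular Theorem}
Let $n$ be divisible by $8$, and choose an isometry class of even unimodular lattices $L$ of rank $n$ with probability proportional to $1/|\Aut(L)|$. With probability tending to $1$ as $n\rightarrow\infty$, at least $(n/30)^{n^2/4}$ classes of even unimodular lattices have the same theta series as $L$.
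\end{theorem}

We collect definitions and the results that we quote in Section \ref{Background section}. In Section \ref{Theta section} we bound the initial coefficients of theta series and prove Theorem \ref{Unimodular Theorem}. Section \ref{Greedy section} studies the sequences $x_1,\dots,x_m$, and Section \ref{Bound section} contains the estimates needed to count the matrices $S$. We prove Theorems \ref{Main Theorem} and \ref{Flat Theorem} in Section \ref{Proof section}.

\section{Background}\label{Background section}
By a \emph{form} we mean a function $Q(x)=x^TAx$ on $\R^n$, where $A$ is a real, symmetric, positive definite matrix. Two forms $Q,Q'$ are \emph{equivalent} if $Q'(x)=Q(Ux)$ for some $U\in\GL_n(\Z)$. They are \emph{isospectral} if
\begin{align*}
\#\{x\in\Z^n:Q(x)=t\}=\#\{x\in\Z^n:Q'(x)=t\}
\end{align*}
for every real $t$. The Laplace eigenvalues of the torus $\R^n/\Lambda$ are the numbers $4\pi^2|y|^2$, with $y$ in the dual lattice $\Lambda^*$. Two tori are isometric exactly when their dual lattices are. Taking Gram matrices of the dual lattices, we see that $\flat_n$ is the largest number of mutually isospectral, pairwise inequivalent forms in $n$ variables.

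The real symmetric $n\times n$ matrices form a vector space of dimension $m$. It is spanned by the matrices $xx^T$, where $x$ runs over the standard basis vectors $e_i$ and the sums $e_i+e_j$ with $i<j$. We often use the fact that
\begin{align}\label{linear}
Q(x)=\tr(Axx^T)
\end{align}
is a linear function of $xx^T$. The \emph{Voronoi cell} of $Q$ is
\begin{align*}
V=\{z\in\R^n: Q(z)\leq Q(z-a)\text{ for all }a\in\Z^n\}.
\end{align*}
It is convex and symmetric about the origin. Its translates by $\Z^n$ tile $\R^n$, so it has volume 1.

The \emph{determinant} of a Euclidean lattice is the determinant of a Gram matrix, and the \emph{covolume} is its square root. The \emph{covering radius} $\mu(\Lambda)$ is the largest distance from a point of the real span of $\Lambda$ to $\Lambda$. A lattice is \emph{stable} if it has covolume 1 and every nonzero sublattice has covolume at least 1. Every lattice has a canonical filtration by primitive sublattices
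\begin{align*}
0=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_r=\Lambda
\end{align*}
with the following property (see \cite{Gra} or \cite{RS}). Identify $\Lambda_j/\Lambda_{j-1}$ with the projection of $\Lambda_j$ orthogonal to $\Lambda_{j-1}$, and write $d_j$ for its rank and $s_j^{d_j}$ for its covolume. Then $s_1<\dots<s_r$, and each lattice $s_j^{-1}(\Lambda_j/\Lambda_{j-1})$ is stable. We use the following theorem of Regev and Stephens-Davidowitz \cite{RS}.

\begin{theorem}\label{RS Theorem}
There is an absolute constant $C$ such that every stable lattice of rank $d$ has covering radius at most $C\sqrt{d}\log(2d)$.
\end{theorem}

Now let $n=2k$ be divisible by 8. The theta series of an even unimodular lattice $L$ of rank $n$ is
\begin{align*}
\theta_L=\sum_{x\in L}q^{|x|^2/2}=1+\sum_{j=1}^\infty a_L(j)q^j.
\end{align*}
This is a modular form of weight $k$ for $\SL_2(\Z)$. By the valence formula, it is determined by the $a_L(j)$ with $1\leq j\leq\lfloor k/12\rfloor$. The mass formula and Siegel's mean value formula (see Chapters V and VII of \cite{Ser}) state that
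\begin{align}
M_n:=\sum_L\frac{1}{|\Aut(L)|}&=\frac{|B_k|}{2k}\prod_{j=1}^{k-1}\frac{|B_{2j}|}{4j},\label{mass}\\
\frac{1}{M_n}\sum_L\frac{a_L(j)}{|\Aut(L)|}&=\frac{(2\pi)^k}{(k-1)!\,\zeta(k)}\,\sigma_{k-1}(j).\label{Siegel}
\end{align}
Here the sums are over isometry classes, and the $B_j$ are the Bernoulli numbers, with $B_2=\frac16$.

Finally, a compact connected flat manifold is a quotient $\R^n/\Gamma$, where $\Gamma$ is a discrete group of isometries. By Bieberbach's theorem, the translations in $\Gamma$ form a lattice $\Lambda$ of rank $n$, and the linear parts of the elements of $\Gamma$ form a subgroup of $\Aut(\Lambda)$. We call $\R^n/\Lambda$ the \emph{covering torus}. We need three known facts.
\begin{enumerate}
\item[(F1)] Isospectral compact flat manifolds have isospectral covering tori (Sunada \cite{Sun}).
\item[(F2)] A finite subgroup of $\GL_n(\Z)$ has order at most $(2n)!$ (Minkowski \cite{Min}).
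\item[(F3)] A finite subgroup of $\GL_n(\R)$ can be generated by $\lfloor 3n/2\rfloor$ elements (Kov\'acs and Robinson \cite{KR}).
\end{enumerate}

\section{Theta Series Coefficients}\label{Theta section}
In this section we prove Theorem \ref{Unimodular Theorem}. We show that almost all of the mass is carried by lattices with only $e^{O(n^2)}$ different theta series.

Put $\ell=\lfloor k/12\rfloor$. We have $\sigma_{k-1}(j)\leq 2j^{k-1}$ and $k!\geq(k/e)^k$. Hence (\ref{Siegel}) shows that the expected value of $a_L(1)+\dots+a_L(\ell)$ is at most
\begin{align*}
\frac{2(2\pi\ell)^k}{(k-1)!}\leq 2k\left(\frac{2\pi e}{12}\right)^k\leq 2k\left(\frac32\right)^k.
\end{align*}
Call $L$ \emph{typical} if $a_L(j)<2^k$ for $1\leq j\leq\ell$. By Markov's inequality, $L$ fails to be typical with probability at most $2k(3/4)^k$. The first $\ell$ coefficients are nonnegative integers that determine $\theta_L$, so the typical lattices have at most
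\begin{align*}
2^{k\ell}\leq 2^{k^2/12}
\end{align*}
different theta series.

We compare this number with the mass. Stirling's formula gives
\begin{align*}
\log|B_{2j}|=2j\log\frac{j}{\pi e}+O(\log 2j).
\end{align*}
Summing over $j$ in (\ref{mass}), we obtain
\begin{align*}
\log M_n=k^2\log\frac{k}{\pi e}-\frac{k^2}{2}+O(k\log k)=k^2\log\frac{n}{2\pi e^{3/2}}+O(n\log n).
\end{align*}

Let $X=(n/30)^{k^2}$. There are at most $2^{k^2/12}X$ typical classes whose theta series belongs to fewer than $X$ classes. Each class has probability at most $1/M_n$, so together they have probability at most
\begin{align*}
\frac{2^{k^2/12}X}{M_n}=\left(\frac{2^{1/12}\cdot 2\pi e^{3/2}}{30}\right)^{k^2}e^{O(n\log n)}.
\end{align*}
Since $2^{1/12}\cdot2\pi e^{3/2}<29.9$, this tends to zero. As $k^2=n^2/4$, Theorem \ref{Unimodular Theorem} follows.

\section{Greedy Sequences}\label{Greedy section}
The goal of this section is to attach to each form a small amount of discrete data which, together with the spectrum, determines the form. Given $x_1,\dots,x_m\in\Z^n$, put $W_0=\{0\}$ and
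\begin{align*}
W_i=\mathrm{span}_{\R}\{x_1x_1^T,\dots,x_ix_i^T\}.
\end{align*}
We say that $(x_1,\dots,x_m)$ is a \emph{greedy sequence} for $Q$ if, for each $i$, we have $x_ix_i^T\notin W_{i-1}$ and
\begin{align}\label{greedy}
Q(x_i)\leq Q(x)\quad\text{for all }x\in\Z^n\text{ with }xx^T\notin W_{i-1}.
\end{align}
Every form has a greedy sequence, because the matrices $xx^T$ span a space of dimension $m$ and only finitely many $x\in\Z^n$ have $Q(x)$ below a given bound. Changing the signs of the $x_i$ does not affect the definition.

\begin{lemma}\label{Rigidity Lemma}
If two isospectral forms $Q$ and $Q'$ have a greedy sequence in common, then $Q=Q'$.
\end{lemma}
\begin{proof}
Let $(x_1,\dots,x_m)$ be the common sequence. We show by induction that $Q(x_i)=Q'(x_i)$. Assume that this holds for all smaller indices, and let
\begin{align*}
Y=\{x\in\Z^n:xx^T\in W_{i-1}\}.
\end{align*}
By (\ref{linear}), the forms $Q$ and $Q'$ agree on $Y$. Since they are isospectral, for every $t$ we have
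\begin{align*}
\#\{x\in\Z^n\setminus Y:Q(x)=t\}=\#\{x\in\Z^n\setminus Y:Q'(x)=t\}.
\end{align*}
By (\ref{greedy}), the least $t$ for which the left side is nonzero is $Q(x_i)$, and the least $t$ for which the right side is nonzero is $Q'(x_i)$. This completes the induction. The $x_ix_i^T$ form a basis of the symmetric matrices, so $Q=Q'$.
\end{proof}

We must break ties in a consistent way. Call a form $Q$ \emph{generic} if, for $x,y\in\Z^n$, the equality $Q(x)=Q(y)$ implies $x=\pm y$. Call a sequence \emph{admissible} if it is a greedy sequence for some generic form.

\begin{lemma}\label{Generic Lemma}
Every form has an admissible greedy sequence.
\end{lemma}
\begin{proof}
If $x\neq\pm y$ then $xx^T\neq yy^T$. Hence the non-generic forms lie in a countable union of hyperplanes, and the generic forms are dense. Given $Q$, choose generic forms $Q_\nu\rightarrow Q$ with $\frac12Q\leq Q_\nu\leq 2Q$, and choose a greedy sequence for each $Q_\nu$.

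Let $R$ be the largest value of $Q$ on the vectors $e_i$ and $e_i+e_j$ with $i<j$. At each step one of these vectors may be used as $x$ in (\ref{greedy}). Thus each vector $y$ in the sequence for $Q_\nu$ satisfies $Q_\nu(y)\leq 2R$, and so $Q(y)\leq 4R$. It follows that only finitely many sequences occur, and one of them occurs for infinitely many $\nu$. Passing to the limit in (\ref{greedy}), we see that this sequence is greedy for $Q$.
\end{proof}

To a sequence $\mathbf{x}=(x_1,\dots,x_m)$ we associate the integral matrix
\begin{align*}
S(\mathbf{x})=\sum_{i=1}^m x_ix_i^T.
\end{align*}
If $\mathbf{x}$ is greedy, the $x_ix_i^T$ span the symmetric matrices. The $x_i$ then span $\R^n$, so $S(\mathbf{x})$ is positive definite. The next lemma lets us count matrices in place of sequences.

\begin{lemma}\label{Sum Lemma}
If $\mathbf{x}$ and $\mathbf{y}$ are admissible sequences with $S(\mathbf{x})=S(\mathbf{y})$, then $\mathbf{y}$ is obtained from $\mathbf{x}$ by a permutation and changes of sign.
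\end{lemma}
\begin{proof}
Let $Q$ be a generic form for which $\mathbf{x}$ is greedy, and let the spaces $W_i$ be those defined by $\mathbf{x}$. Reorder $\mathbf{y}$ so that $Q(y_1)\leq\dots\leq Q(y_m)$. The matrices $y_1y_1^T,\dots,y_iy_i^T$ are linearly independent, while $W_{i-1}$ has dimension $i-1$. Hence $y_jy_j^T\notin W_{i-1}$ for some $j\leq i$, and (\ref{greedy}) gives
\begin{align*}
Q(x_i)\leq Q(y_j)\leq Q(y_i).
\end{align*}
On the other hand, if $A$ is the matrix of $Q$, then
\begin{align*}
\sum_{i=1}^mQ(x_i)=\tr(AS(\mathbf{x}))=\tr(AS(\mathbf{y}))=\sum_{i=1}^mQ(y_i).
\end{align*}
Therefore $Q(x_i)=Q(y_i)$ for every $i$. Since $Q$ is generic, $y_i=\pm x_i$.
\end{proof}

\section{Determinant and Class Number Upper Bounds}\label{Bound section}
In this section we bound $\det S(\mathbf{x})$ independently of the form, and then count the matrices that satisfy this bound.

\subsection{Upper Bound on $\det S(\mathbf{x})$}
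The successive minima of $Q$ may have very different sizes, so a bound on the lengths of the $x_i$ would not be enough. We use the Voronoi cell instead.

\begin{lemma}\label{Voronoi Lemma}
Let $\mathbf{x}$ be a greedy sequence for $Q$, and let $V$ be the Voronoi cell of $Q$. Then $x_i\in 2V$ for every $i$.
\end{lemma}
\begin{proof}
Suppose that $x=x_i$ is not in $2V$. Then there is $a\in\Z^n$ such that $y=x-2a$ satisfies $Q(y)<Q(x)$. Put $b=x-a$, so that $x=b+a$ and $y=b-a$. We have
\begin{align}\label{parallelogram}
xx^T+yy^T=2aa^T+2bb^T.
\end{align}
It follows that $Q(a)+Q(b)=\frac12(Q(x)+Q(y))<Q(x)$. Thus $Q$ is smaller at each of $a,b,y$ than at $x$, and (\ref{greedy}) shows that $aa^T,bb^T,yy^T\in W_{i-1}$. Now (\ref{parallelogram}) gives $xx^T\in W_{i-1}$, a contradiction.
\end{proof}

\begin{lemma}\label{Determinant Lemma}
Let $\mathbf{x}$ be a greedy sequence for a form $Q$, and let $C$ be the constant in Theorem \ref{RS Theorem}. Then
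\begin{align}
\det S(\mathbf{x})&\leq m^n\, n!,\label{det1}\\
\det S(\mathbf{x})&\leq\left(4C^2m\log^2(2n)\right)^n.\label{det2}
\end{align}
\end{lemma}
\begin{proof}
Take any $n$ of the $x_i$, and let $\delta$ be their determinant. The convex hull of these vectors and their negatives has volume $2^n|\delta|/n!$. By Lemma \ref{Voronoi Lemma} it lies in $2V$, which has volume $2^n$. Hence $|\delta|\leq n!$, and the Cauchy--Binet formula gives
\begin{align*}
\det S(\mathbf{x})\leq\binom{m}{n}(n!)^2\leq m^n\,n!.
\end{align*}
This proves (\ref{det1}).

For (\ref{det2}), give $\R^n$ the Euclidean structure defined by $Q$, and take the canonical filtration of $\Lambda=\Z^n$, with notation as in Section \ref{Background section}. Write $z=z_1+\dots+z_r$, where $z_j$ lies in the span of $\Lambda_j$ and is orthogonal to $\Lambda_{j-1}$. Put $\kappa=C\log(2n)$. Rounding in one quotient after another and applying Theorem \ref{RS Theorem}, we have
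\begin{align*}
\mu(\Lambda_i)^2\leq\sum_{j\leq i}\mu(\Lambda_j/\Lambda_{j-1})^2\leq\kappa^2\sum_{j\leq i}d_js_j^2.
\end{align*}
If $z\in V$, then $0$ is a closest point of $\Lambda_i$ to the projection $z_1+\dots+z_i$. Therefore
\begin{align}\label{partial sums}
\sum_{j\leq i}Q(z_j)\leq\kappa^2\sum_{j\leq i}d_js_j^2\qquad(1\leq i\leq r).
\end{align}
Let $w_i=s_i^{-2}$ for $i\leq r$, and let $w_{r+1}=0$. We multiply (\ref{partial sums}) by $w_i-w_{i+1}>0$ and sum over $i$. This gives
\begin{align*}
E(z):=\sum_{j=1}^r w_jQ(z_j)\leq\kappa^2\sum_{j=1}^rd_j=\kappa^2n\qquad(z\in V).
\end{align*}
The matrix of $Q$ has determinant $\prod_js_j^{2d_j}$, so the matrix $A_E$ of the form $E$ has determinant 1. By Lemma \ref{Voronoi Lemma}, we have $E(x_i)\leq4\kappa^2n$ for all $i$. The eigenvalues of $A_ES(\mathbf{x})$ are positive, and the inequality of arithmetic and geometric means yields
\begin{align*}
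\det S(\mathbf{x})=\det(A_ES(\mathbf{x}))\leq\left(\frac1n\sum_{i=1}^mE(x_i)\right)^n\leq(4\kappa^2m)^n,
\end{align*}
as required.
\end{proof}

\subsection{Upper Bound on the Number of Classes}
For real $D\geq1$, let $h_n(D)$ be the number of positive definite symmetric integral $n\times n$ matrices of determinant at most $D$, counted up to the action $S\mapsto USU^T$ of $\GL_n(\Z)$. We bound this number by making Hermite's classical finiteness argument quantitative.

\begin{lemma}\label{Class Lemma}
For $n\geq1$ and $D\geq1$ we have
\begin{align*}
h_n(D)\leq c(n)D^{\frac{n+1}{2}}.
\end{align*}
\end{lemma}
\begin{proof}
The case $n=1$ is clear. Let $n\geq2$, and let $L$ be a lattice of rank $n$ with an integral Gram matrix of determinant $d\leq D$. By Minkowski's theorem, a shortest nonzero vector $y\in L^*$ satisfies $|y|^2\leq nd^{-1/n}$. As $y$ is primitive, the sublattice $L'=L\cap y^\perp$ has rank $n-1$ and determinant
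\begin{align*}
d'=d\,|y|^2\leq nD^{\frac{n-1}{n}}.
\end{align*}
We may write $L=L'\oplus\Z v$ as a group.

Fix the isometry class of $L'$ and a Gram matrix $G$ for it. Then $L$ has a Gram matrix
\begin{align*}
\begin{pmatrix}G&b\\ b^T&t\end{pmatrix},\qquad b\in\Z^{n-1},\ t\in\Z.
\end{align*}
By adding a vector of $L'$ to $v$, we can change $b$ by any element of $G\Z^{n-1}$. We may thus take $b$ from a fixed set of $d'$ representatives. Once $b$ is chosen, the condition
\begin{align*}
0<d=d'(t-b^TG^{-1}b)\leq D
\end{align*}
leaves at most $D/d'+1$ values of $t$. Hence each class of $L'$ gives at most $D+d'\leq(n+1)D$ classes of $L$. By induction,
\begin{align*}
h_n(D)\leq(n+1)D\cdot h_{n-1}\left(nD^{\frac{n-1}{n}}\right)\leq(n+1)n^{n/2}c(n-1)D^{\frac{n+1}{2}},
\end{align*}
and the right side is $c(n)D^{\frac{n+1}{2}}$.
\end{proof}

\section{Proof of Theorems \ref{Main Theorem} and \ref{Flat Theorem}}\label{Proof section}
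We begin with the upper bounds in Theorem \ref{Main Theorem}. Let $D$ be the right side of either (\ref{det1}) or (\ref{det2}), and fix a set $\mathcal{R}$ of representatives for the $h_n(D)$ classes counted in Lemma \ref{Class Lemma}.

Let $Q_1,\dots,Q_N$ be mutually isospectral and pairwise inequivalent forms. By Lemma \ref{Generic Lemma}, each $Q_j$ has an admissible greedy sequence $\mathbf{x}^{(j)}$, and by Lemma \ref{Determinant Lemma} we have $\det S(\mathbf{x}^{(j)})\leq D$. For $U\in\GL_n(\Z)$, applying $U$ to each vector gives an admissible greedy sequence $U\mathbf{x}^{(j)}$ for the form $Q_j(U^{-1}x)$, and
\begin{align*}
S(U\mathbf{x}^{(j)})=US(\mathbf{x}^{(j)})U^T.
\end{align*}
After replacing each $Q_j$ by an equivalent form, we may therefore assume that $S(\mathbf{x}^{(j)})\in\mathcal{R}$ for every $j$.

By Lemma \ref{Sum Lemma}, each element of $\mathcal{R}$ comes from at most $m!$ admissible sequences, up to signs. By Lemma \ref{Rigidity Lemma}, no two of the $\mathbf{x}^{(j)}$ agree up to signs. It follows that
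\begin{align}\label{final}
N\leq m!\,h_n(D)\leq m!\,c(n)D^{\frac{n+1}{2}}.
\end{align}
Taking $D=m^nn!$ gives $\flat_n\leq B(n)$. If we take $D$ from (\ref{det2}) instead, then as $n\rightarrow\infty$ we have
\begin{align*}
\log m!&=n^2\log n+O(n^2),\\
\log c(n)&=\tfrac14n^2\log n+O(n^2),\\
\tfrac{n+1}{2}\log D&=n^2\log n+O(n^2\log\log n).
\end{align*}
Substituting these into (\ref{final}), we obtain
\begin{align*}
\log\flat_n\leq\tfrac94n^2\log n+O(n^2\log\log n).
\end{align*}

For the lower bound, write $n=n_0+r$ with $8\mid n_0$ and $0\leq r\leq7$. When $n$ is large, Theorem \ref{Unimodular Theorem} provides at least $(n_0/30)^{n_0^2/4}$ pairwise non-isometric even unimodular lattices $L$ of rank $n_0$ with the same theta series. The orthogonal sums $L\oplus\Z^r$ are isospectral. They are also pairwise non-isometric, because $L$ is the orthogonal complement of the vectors of length 1 in $L\oplus\Z^r$. Hence
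\begin{align*}
\log\flat_n\geq\tfrac14n^2\log n-O(n^2),
\end{align*}
which completes the proof of Theorem \ref{Main Theorem}.

We now turn to Theorem \ref{Flat Theorem}. The inequality $\flat_n\leq F_n$ is immediate. By (F1), the covering tori of a family of isospectral flat manifolds fall into at most $\flat_n$ isometry classes. It remains to count the manifolds $\R^n/\Gamma$ with a fixed covering torus $T=\R^n/\Lambda$.

The group $\Gamma$ is determined by its group of linear parts $G\subset\Aut(\Lambda)$, together with the cocycle $G\rightarrow T$ given by the translation parts. Changing the cocycle by a coboundary conjugates $\Gamma$ by a translation, which gives an isometric manifold. The number of manifolds is therefore at most
\begin{align}\label{cohomology sum}
\sum_{G\subset\Aut(\Lambda)}|H^1(G,T)|.
\end{align}
By (F2) and (F3), this sum has at most $((2n)!)^{3n/2}$ terms.

We claim that $|H^1(G,T)|\leq|G|^n$. First let $P\subset\Aut(\Lambda)$ be a nontrivial $p$-group, and let $P'$ be a normal subgroup of index $p$. We have the inflation--restriction sequence
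\begin{align*}
0\longrightarrow H^1(P/P',T^{P'})\longrightarrow H^1(P,T)\longrightarrow H^1(P',T).
\end{align*}
Since $P/P'$ is cyclic of order $p$, the group $H^1(P/P',T^{P'})$ is the quotient of one closed subgroup of $T$ by another, and it is killed by $p$. Its Pontryagin dual is a subquotient of $\Z^n$ killed by $p$, so it has order at most $p^n$. By induction, $|H^1(P,T)|\leq|P|^n$. For general $G$, the group $H^1(G,T)$ is killed by $|G|$, and its $p$-primary part injects into $H^1(P,T)$ for a Sylow $p$-subgroup $P$. Multiplying over the primes $p$ proves the claim.

By (F2), each term of (\ref{cohomology sum}) is thus at most $((2n)!)^n$. We conclude that
\begin{align*}
F_n\leq\flat_n\cdot((2n)!)^{5n/2}.
\end{align*}
The logarithm of the last factor is $O(n^2\log n)$, so Theorem \ref{Flat Theorem} follows from Theorem \ref{Main Theorem}.

\end{document}
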